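\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\wex}{\operatorname{wex}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\title{A short proof of the $q$-Laguerre linearization formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasraoui, Stanton and Zeng showed that the linearization coefficients of the
$q$-Laguerre polynomials count generalized derangements by weak excedances and
crossings. We give a short proof from the definitions. We split each letter of
a permutation into two points and let a block grow by one point at a time.
Deleting a single arc then gives a recurrence of Hermite type, and the formula
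follows by induction. The proof needs no symmetry lemma, no sign-reversing
involution and no formula for the moments.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]_q=1+q+\dots+q^{n-1}$. The $q$-Laguerre polynomials are defined by
$L_0(x)=1$, $L_1(x)=x-y$ and
\begin{equation}\label{eq:L}
L_{n+1}(x)=\bigl(x-y[n+1]_q-[n]_q\bigr)L_n(x)-y[n]_q^2\,L_{n-1}(x)
\qquad(n\ge1).
\end{equation}
They form a basis of the polynomials in $x$ over $\mathbb Z[q,y]$. Their
orthogonality functional $\LL$ is the linear functional determined by
\begin{equation}\label{eq:functional}
\LL(1)=1,\qquad \LL(L_n)=0\quad(n\ge1).
\end{equation}
For a permutation $\sigma\in S_N$, the numbers of weak excedances and of
crossings \cite{Cor} are
\begin{align*}
\wex(\sigma)&=\#\{i:\sigma(i)\ge i\},\\
\cro(\sigma)&=\#\{(i,j): i<j\le\sigma(i)<\sigma(j)\ \text{ or }\
\sigma(i)<\sigma(j)<i<j\}.
\end{align*}
Let $N=n_1+\dots+n_k$, and cut $\{1,\dots,N\}$ into consecutive blocks of sizes
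$n_1,\dots,n_k$. Let $\DD(n_1,\dots,n_k)$ be the set of $\sigma\in S_N$ such
that $i$ and $\sigma(i)$ never lie in the same block.

\begin{thm}[Kasraoui, Stanton and Zeng \cite{KSZ}]\label{thm:main}
For all $k\ge1$ and $n_1,\dots,n_k\ge0$,
\[
\LL(L_{n_1}\cdots L_{n_k})
=\sum_{\sigma\in\DD(n_1,\dots,n_k)}y^{\wex(\sigma)}q^{\cro(\sigma)}.
\]
\end{thm}

\subsection*{Previous proofs}
The case $q=y=1$ is due to Even and Gillis \cite{EG}. We know of three proofs
of the full theorem.

Kasraoui, Stanton and Zeng \cite{KSZ} check, in four cases, a recurrence that
merges an initial block of size $1$ with the next block. To iterate it, they
prove that the right-hand side is symmetric in $n_1,\dots,n_k$. This is the
longest part of their proof and occupies Sections 5 and 6 of their paper. For
the initial values they use the known interpretation of the moments $\LL(x^n)$
as sums over permutations.

Ismail, Kasraoui and Zeng \cite[Section 8]{IKZ} avoid the moments by means of a
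uniqueness theorem for a system of difference equations. The system relates
every pair of blocks, adjacent or not, and its verification
\cite[Lemma 8.6]{IKZ} draws on the combinatorial results of \cite{KSZ}.

Hwang, Kim, Oh and Yu \cite{HKOY} establish a matching model for $L_n$ and
rewrite the moment formula. They then construct a sign-reversing involution on
marked perfect matchings. It has three nontrivial cases and is verified in a
sequence of six lemmas.

\subsection*{What is new}
Our contribution is the proof, which rests on two points.
\begin{enumerate}
\item Deleting an arc with no arc beneath it changes the weight by an explicit
monomial, \emph{wherever the arc lies} (Lemma~\ref{lem:delete}). Each block can
therefore be built in its own place, and symmetry is never needed.
\item A block may grow by \emph{half a letter}. The four-case recurrence of
\cite{KSZ} is then replaced by one with two terms, proved by a single bijection
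(Lemma~\ref{lem:rec}).
\end{enumerate}
No outside result is used, but we borrow several ideas. Merging a singleton
into a block by deleting arcs comes from \cite{KSZ}. That the moments can be
avoided was observed in \cite{IKZ}. Splitting each letter in two is familiar
from the theory of Laguerre histories; see \cite{dMV} and \cite[Section 4]{PZ}.
The corresponding substitution $x=z^2$ is classical \cite[Chapter I]{Chi}.

\section{Deleting an arc}

A \emph{diagram} is a perfect matching of the points $1,\dots,2N$ of a line in
which every arc joins an odd point, its \emph{tail}, to an even point, its
\emph{head}. Arcs point from tail to head. Two arcs \emph{interlace} if their
ends alternate along the line. They \emph{cross} if they interlace and point in
the same direction. The weight of a diagram $D$ is
\[
w(D)=y^{\#\{\text{arcs pointing right}\}}\,
q^{\#\{\text{pairs of arcs that cross}\}}.
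\]

Permutations $\sigma\in S_N$ correspond bijectively to diagrams, by drawing the
arcs $2i-1\to2\sigma(i)$. The $i$th arc points right exactly when
$\sigma(i)\ge i$. For $i<j$, the $i$th and $j$th arcs cross exactly when
\[
2i-1<2j-1<2\sigma(i)<2\sigma(j)
\quad\text{or}\quad
2\sigma(i)<2\sigma(j)<2i-1<2j-1 .
\]
These are the two conditions defining $\cro(\sigma)$. So the diagram of
$\sigma$ has weight $y^{\wex(\sigma)}q^{\cro(\sigma)}$.

Let $e$ be an arc, with ends $u$ and $u+2d+1$. The points under $e$ form $d$
\emph{couples} of neighbours,
\[
\{u+1,u+2\},\ \dots,\ \{u+2d-1,u+2d\}.
\]
To \emph{delete} $e$, erase it together with its ends, swap the two points of
each couple (the points carry their arcs along), and renumber from left to
right. The number of each remaining point stays the same or drops by $2$, so
the result is again a diagram.

\begin{lem}\label{lem:delete}
Let $e$ be an arc of a diagram $D$ with $2d$ points under it, no two of which
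are joined to each other. Let $D'$ be obtained by deleting $e$. Then
\[
w(D)=\begin{cases}
y\,q^d\,w(D')&\text{if $e$ points right,}\\
q^d\,w(D')&\text{if $e$ points left.}
\end{cases}
\]
\end{lem}

\begin{proof}
The points under $e$ lie on $2d$ distinct arcs, and these are exactly the arcs
that interlace $e$. Swapping a couple changes whether its two arcs interlace.
It affects no other pair of arcs and changes no direction. This accounts for
the power of $y$, and it remains to show that each couple causes a net loss of
one crossing.

Call the direction of $e$ \emph{forward}. Walking forward from the tail of $e$,
we meet in each couple first the head of an arc $f$ and then the tail of an arc
$g$.
\begin{itemize}
\item Suppose both point forward. Then both cross $e$. Since $f$ ends before
$g$ begins, they cross each other in $D'$ but not in $D$. The loss is $2-1=1$.
\item Suppose exactly one points forward. Then exactly one crosses $e$, and
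they cross each other in neither diagram. The loss is $1$.
\item Suppose both point backward. Then neither crosses $e$. In forward order
their ends are the head of $g$, the head of $f$, the tail of $g$ and the tail
of $f$. So they cross each other in $D$ but not in $D'$. The loss is $1$.
\qedhere
\end{itemize}
\end{proof}

\begin{example}
In the diagram of $\sigma=2567134$, the arc $3\to10$ covers the couples
$\{4,5\}$, $\{6,7\}$, $\{8,9\}$, which show the three cases in order. Deleting
it gives the diagram of $256134$, and the weight drops from $y^4q^7$ to
$y^3q^4$.
\end{example}

For $m_1,\dots,m_r\ge0$, cut the points $1,\dots,m_1+\dots+m_r$ into
consecutive blocks of sizes $m_1,\dots,m_r$. Let $F(m_1,\dots,m_r)$ be the
total weight of the diagrams in which no arc has both ends in one block. This
is $0$ if the number of points is odd, and $1$ if there are no points. By the
correspondence above,
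\begin{equation}\label{eq:FD}
F(2n_1,\dots,2n_k)
=\sum_{\sigma\in\DD(n_1,\dots,n_k)}y^{\wex(\sigma)}q^{\cro(\sigma)}.
\end{equation}
For $n\ge1$ put
\[
\gamma_{2n-1}=y[n]_q,\qquad \gamma_{2n}=[n]_q .
\]

\begin{lem}\label{lem:rec}
Let $\ba$ and $\bb$ be lists of block sizes, possibly empty, such that $\ba$
has even sum. For $m\ge1$,
\[
F(\ba,m,1,\bb)=F(\ba,m+1,\bb)+\gamma_m\,F(\ba,m-1,\bb).
\]
\end{lem}

\begin{proof}
On the left, let $B$ be the displayed block of size $m$, and let $v$ be the
point after it. The diagrams in which $v$ is not joined to $B$ contribute
$F(\ba,m+1,\bb)$.

In every other diagram an arc $e$ joins $v$ to a point $u=v-2d-1$ of $B$, where
$0\le d<\lceil m/2\rceil$. Fix $d$. Deleting $e$ moves the other points by a
fixed bijection that preserves parity. It takes $B\setminus\{u\}$ to a block of
size $m-1$ and keeps the blocks of $\ba$ and $\bb$ intact. Hence deletion is a
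bijection from the diagrams with this $d$ to those counted by
$F(\ba,m-1,\bb)$.

The points under $e$ lie in $B$, so Lemma~\ref{lem:delete} applies. The arc $e$
points right exactly when $v$ is even, that is, when $m$ is odd. So the factor
in that lemma is $yq^d$ for odd $m$ and $q^d$ for even $m$. Its sum over
$0\le d<\lceil m/2\rceil$ is $\gamma_m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Define polynomials in $z$ by $P_0=1$, $P_1=z$ and
\begin{equation}\label{eq:P}
zP_m=P_{m+1}+\gamma_mP_{m-1}\qquad(m\ge1).
\end{equation}
Then $P_2=z^2-y$, and applying \eqref{eq:P} twice gives
\[
z^2P_{2n}=P_{2n+2}+(\gamma_{2n+1}+\gamma_{2n})P_{2n}
+\gamma_{2n}\gamma_{2n-1}P_{2n-2}\qquad(n\ge1).
\]
This is \eqref{eq:L} with $x=z^2$. Hence $P_{2n}(z)=L_n(z^2)$.

Define a linear functional $M$ by $M(z^j)=F(1^j)$ for $j\ge0$, where $1^j$
stands for $j$ blocks of size $1$. We claim that
\begin{equation}\label{eq:claim}
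M(P_{m_1}\cdots P_{m_r}\,z^j)=F(m_1,\dots,m_r,1^j)
\qquad\text{whenever $m_1,\dots,m_{r-1}$ are even.}
\end{equation}
We prove this for all $j$ at once, by induction on $r+m_1+\dots+m_r$. For $r=0$
it is the definition of $M$. For $r\ge1$, put $\ba=(m_1,\dots,m_{r-1})$ and
$Q=P_{m_1}\cdots P_{m_{r-1}}$. If $m_r\le1$, then $P_{m_r}=z^{m_r}$, and
\eqref{eq:claim} is the claim for $\ba$ with $j+m_r$ in place of $j$. If
$m_r=m+1\ge2$, then \eqref{eq:P}, the induction hypothesis and
Lemma~\ref{lem:rec} give, in turn,
\begin{align*}
M(QP_{m+1}z^j)&=M(QP_mz^{j+1})-\gamma_m\,M(QP_{m-1}z^j)\\
&=F(\ba,m,1^{j+1})-\gamma_m\,F(\ba,m-1,1^j)\\
&=F(\ba,m+1,1^j).
\end{align*}
This proves \eqref{eq:claim}. In particular,
\begin{equation}\label{eq:end}
M\bigl(L_{n_1}(z^2)\cdots L_{n_k}(z^2)\bigr)=F(2n_1,\dots,2n_k).
\end{equation}

Take $k=1$. With only one block no arc is allowed, so $M(L_n(z^2))$ is $1$ for
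$n=0$ and $0$ for $n\ge1$. By \eqref{eq:functional}, $M(p(z^2))=\LL(p)$ for
every polynomial $p$. The theorem now follows from \eqref{eq:end} and
\eqref{eq:FD}. \qed

\begin{remark}
Two inputs of the earlier proofs are now consequences. The sum in
Theorem~\ref{thm:main} is symmetric in $n_1,\dots,n_k$ because polynomials
commute, and the moments are
\[
\LL(x^n)=M(z^{2n})=F(1^{2n})
=\sum_{\sigma\in S_n}y^{\wex(\sigma)}q^{\cro(\sigma)}.
\]
\end{remark}

\end{document}
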